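\documentclass[review]{elsarticle}
\usepackage{amsfonts,amssymb,amsthm,amsmath,fullpage,parskip,hyperref}

\newcommand{\s}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\dif}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{Cournot Mean Field Games with Nonlinear Demand:\\ the Critical Noise Level for Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniqueness for the Cournot mean field game of exhaustible resources with diffusion, L\'evy jumps and absorption.
Graber, Ignazio and Neufeld proved it for nonlinear demand when the substitutability $\varepsilon$ of goods is small.
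We prove it for every $\varepsilon$, provided the volatility $\sigma$ exceeds an explicit multiple of the relative prudence of the demand.
We also show that some condition is needed: every non-affine inverse demand in our class admits data with several equilibria.
For the family $P(y)=(1-y^\rho)/\rho$, $0\le\rho<1$, the two results match in order.
For each fixed $\varepsilon>0$, the volatility below which uniqueness can fail is comparable to $1-\rho$.
\end{abstract}

\begin{keyword}
mean field games of controls \sep Cournot competition \sep uniqueness \sep multiple equilibria
\MSC[2020] 35Q89 \sep 91A16 \sep 49N80
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper concerns the number of solutions of the system
\begin{equation}\label{eq:main}
\begin{array}{lc}
u_t+\frac12\sigma^2u_{xx}-ru+H(u_x,z(t))+\s I[u]=0, & 0<t<T,\ x>0,\\[2pt]
m_t-\frac12\sigma^2m_{xx}-\big(q^*(u_x,z(t))m\big)_x-\s I^*[m]=0, & 0<t<T,\ x>0,\\[2pt]
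z(t)=\varepsilon(t)\int_0^\infty q^*(u_x(t,x),z(t))\,m(t,\mathrm{d}x), & 0<t<T,\\[2pt]
m(0)=m_0,\quad u(T,\cdot)=u_T, & x>0,\\[2pt]
u=m=0, & 0\le t\le T,\ x\le0.
\end{array}
\end{equation}
Given an inverse demand function $P$, we have set
\[
H(\xi,z)=\max_{q\ge0}\,q\big(P(q+z)-\xi\big),
\]
and $q^*(\xi,z)$ is the maximizer. The operator
\[
\s I[u](t,x)=\int_{\bb R}\big[u(t,x+y)-u(t,x)-u_x(t,x)\,y\mathbf 1_{\{|y|\le1\}}\big]F(\mathrm{d}y)
\]
generates a L\'evy process $Z$ with L\'evy measure $F$, and $\s I^*$ is its adjoint.
The main examples, due to Chan and Sircar \cite{CS17} (see also \cite{HHS}), are
\begin{equation}\label{eq:family}
P_\rho(y)=\frac{1-y^\rho}{\rho}\quad(0<\rho\le1),\qquad P_0(y)=-\log y .
\end{equation}

Mean field games originate in \cite{HMC,LL}, and their use for exhaustible resources in \cite{GLL,CS15}.
For linear demand, uniqueness was obtained for small $\varepsilon$ in \cite{GB} and for all $\varepsilon$ in \cite{GM18,GM20}.
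It also holds without smallness when the price depends on aggregate production alone \cite{CLT}, and more generally for Lasry--Lions monotone interactions \cite{Kob}.
A nonlinear price $P(q+\varepsilon Q)$ does not have this monotonicity in general \cite{GMes,GMat}.

For such prices the reference result is the main theorem of Graber, Ignazio and Neufeld \cite{GIN}.
It gives existence, and it gives uniqueness when the Hamiltonian is uniformly convex along solutions and $\varepsilon$ lies below an unspecified constant depending on the data.
For \eqref{eq:family}, uniform convexity is verified there when both $\rho$ and $\varepsilon$ are small.
The master equation results of Graber and Sircar \cite{GS} require, for nonlinear $P$, small $\varepsilon$ and large $r$.
Graber and Matter \cite{GMat} reached $\varepsilon<2$ in a first-order model with no boundary and a concave terminal payoff.
They suggested that the smallness condition in \cite{GIN,GS} could be dispensed with.

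Our purpose is to determine when this is so for \eqref{eq:main}.
For the family \eqref{eq:family}, with $u_T$ nondecreasing and $r>0$, the answer is as follows.
\begin{itemize}
\item If $\sigma\ge(1-\rho)\sqrt{8\min\{T,1/r\}}$, there is at most one solution, whatever $\varepsilon(\cdot)$, $F$, $m_0$ and $u_T$ may be.
\item If $\varepsilon>0$ is any constant and $0<\sigma\le c(\varepsilon,r,T)(1-\rho)$, there are smooth data with at least two solutions, already for $F=0$.
\end{itemize}
For general $P$, we show that uniqueness for all data characterizes affine demand.
We also prove uniqueness for small $\varepsilon$ with an explicit bound and without uniform convexity.

The uniqueness proof starts from the Lasry--Lions identity, with a remainder written in terms of the controls as in \cite{CLT}.
We use it in the weak formulation of Carmona and Lacker \cite{CL}; see \cite{CF} for games with absorption.
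The new step is an estimate of the non-monotone term in which the market clearing condition cancels the factor $\varepsilon$.
That diffusion or discounting can make up for a lack of monotonicity is known in other settings \cite{CP,CC}, as are examples of non-uniqueness \cite{BF}.
We know of no earlier example for \eqref{eq:main}, where quantities are strategic substitutes at every instant and the terminal payoff does not depend on the population.

Section~\ref{sec:results} states the assumptions and the results.
Section~\ref{sec:aux} collects facts about the control problem, and Section~\ref{sec:apriori} contains the estimates comparing two solutions.
Uniqueness is proved in Section~\ref{sec:unique} and non-uniqueness in Section~\ref{sec:nonunique}.

\subsection{Cournot competition}

A producer who extracts at rate $q_t\ge0$ has reserves
\begin{equation}\label{eq:sde}
\mathrm{d}X_t=-q_t\dif t+\sigma\dif W_t+\mathrm{d}Z_t,
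\end{equation}
where $W$ is a Brownian motion independent of $Z$.
The producer leaves the market at $\tau=\inf\{t:X_t\le0\}$, and we put $q_t=0$ for $t\ge\tau$.
If $Q(t)$ is the aggregate production and $z=\varepsilon Q$, the revenue rate is $R(q,z)=qP(q+z)$, with $R(0,0)=0$.
Starting at time $t_0$, the producer maximizes
\[
J(q,z)=\bb E\Big[\int_{t_0}^Te^{-r(t-t_0)}R(q_t,z(t))\dif t+e^{-r(T-t_0)}u_T(X_T)\mathbf 1_{\{\tau>T\}}\Big].
\]
The third line of \eqref{eq:main} is the market clearing condition.

\section{System of equations and main results}\label{sec:results}

\subsection{Notation}
We write $A=-P'$, $P(0)=P(0+)$ and
\[
T_r=\int_0^Te^{-rt}\dif t\le\min\{T,1/r\}.
\]
The parabolic spaces $W^{1,2}_p$ and $C^{1+\alpha/2,2+\alpha}$ are those of \cite{LSU}, with the time index first.
The norm of $L^2(0,T)$ is $\|\cdot\|_2$.

\subsection{Assumptions on data}
The following two assumptions are in force throughout.

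\begin{assumption}[Demand]\label{as:P}
$P\in C^3(0,\infty)$ and $P(0)\in(0,\infty]$.
The function $A$ has a positive lower bound on each interval $(0,M]$, and $y\mapsto yA(y)$ is nondecreasing.
\end{assumption}

The last condition says that the relative prudence $-yP''(y)/P'(y)$ is at most $1$. It implies $P(\infty)=-\infty$.

\begin{assumption}[Other data]\label{as:data}
$\sigma>0$, $r\ge0$, and $\varepsilon(\cdot)\ge0$ is bounded and measurable.
$F$ is any L\'evy measure and $m_0$ is any probability measure on $(0,\infty)$.
The function $u_T\ge0$ is bounded and Lipschitz, with $u_T(0)=0$ and $u_T'\ge-c_0$ for some $c_0\ge0$.
\end{assumption}

We define $\bar y>0$ by $P(\bar y)=-c_0$. For uniqueness we add one more condition.

\begin{assumption}[Prudence]\label{as:gamma}
There is $\gamma\in[0,1]$ such that $0\le-yP''(y)/P'(y)\le\gamma$ for all $y>0$.
\end{assumption}

The function $P_\rho$ satisfies Assumptions~\ref{as:P} and~\ref{as:gamma} with $\gamma=1-\rho$, and $\bar y=1$ when $c_0=0$.

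\subsection{Main results}

\begin{definition}\label{def:sol}
A triple $(u,m,z)$ is a solution of \eqref{eq:main} if the following hold.
\begin{enumerate}
\item $z\ge0$ is bounded and measurable, and the third equation holds for a.e.\ $t$.
\item $u$ is bounded and continuous on $[0,T]\times\bb R$, $u_x$ is bounded, and $u\in W^{1,2}_{p,\rm loc}((0,T)\times(0,\infty))$ for some $p>3$. It satisfies the first equation a.e., together with the terminal and exterior conditions.
\item $m(t)$ is the law of $X_t$ on $\{t<\tau\}$, where $X$ is the weak solution of \eqref{eq:sde} with $X_0\sim m_0$ and $q_t=q^*(u_x(t,X_t),z(t))$ for $t<\tau$.
\end{enumerate}
We call it \emph{classical} if moreover $u\in C^{1+\alpha/2,2+\alpha}$ and $m\in W^{1,2}_p$ on $[0,T]\times[0,\infty)$, for some $\alpha\in(0,1)$ and $p>3$.
\end{definition}

Item 3 is the usual meaning of the Fokker--Planck equation with absorption.
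For the solutions considered in \cite{GIN} the drift is Lipschitz in $x$, and item 3 is the Feynman--Kac formula along the inverse flow of \eqref{eq:sde}.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let Assumption~\ref{as:gamma} hold. Then \eqref{eq:main} has at most one solution if either
\begin{enumerate}
\item[(i)] $\sigma^2\ge8\gamma^2\bar y^2T_r$, with no restriction on $\varepsilon(\cdot)$; or
\item[(ii)] $\sup_t\varepsilon(t)<\big(16+4\bar y^2T_r/\sigma^2\big)^{-2}$.
\end{enumerate}
\end{theorem}

For a constant $\varepsilon>0$, let $z_0$ be the unique solution of $z_0=\varepsilon q^*(0,z_0)$.
It is the equilibrium among producers with unlimited reserves.
As $\varepsilon$ ranges over $(0,\infty)$, $z_0$ ranges over $(0,P^{-1}(0))$.

\begin{theorem}[Non-uniqueness]\label{thm:nonunique}
Let $F=0$, $r>0$ and $\varepsilon>0$. Suppose that one of the following holds.
\begin{enumerate}
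\item[(a)] $P''(z_0)\ne0$, $T\le T_0(P,\varepsilon,r)$ and $\sigma\le\sigma_0(P,\varepsilon,r,T)$.
\item[(b)] $P=P_\rho$ with $0\le\rho<1$, $T>0$ is arbitrary, and $\sigma\le c(\varepsilon,r,T)(1-\rho)$.
\end{enumerate}
Here $T_0$, $\sigma_0$ and $c$ are suitable positive constants.
Then there are $m_0\in C_c^\infty(0,\infty)$ and a smooth, bounded, nondecreasing $u_T$ for which \eqref{eq:main} with $\varepsilon(t)\equiv\varepsilon$ has at least two solutions.

Alternatively, one can take $u_T\in C_c^\infty([0,\infty))$ with
\begin{equation}\label{eq:compat}
\tfrac12\sigma^2u_T''(0)+H(u_T'(0),0)=0,
\end{equation}
and $\varepsilon(\cdot)$ smooth and nonincreasing with $\varepsilon(0)=\varepsilon$ and $\varepsilon(T)=0$. There are then at least two classical solutions.
\end{theorem}

The second version meets the conditions that \cite{GIN} imposes on $u_T$, $m_0$ and $\varepsilon(\cdot)$ for existence.

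\begin{corollary}\label{cor}
Consider nondecreasing terminal payoffs.
\begin{enumerate}
\item System \eqref{eq:main} has at most one solution for all choices of the data if and only if $P$ is affine on $(0,P^{-1}(0))$.
\item Fix $\varepsilon,r,T>0$ and let $P=P_\rho$, $0\le\rho<1$. Let $\sigma_c(\rho)$ be the supremum of those $\sigma$ for which some $u_T$, $m_0$ and $F$ give more than one solution. Then
\[
c(\varepsilon,r,T)\,(1-\rho)\le\sigma_c(\rho)\le\sqrt{8T_r}\,(1-\rho).
\]
\end{enumerate}
\end{corollary}

\begin{remark}[What is not proved]
We do not identify the best constants in Corollary~\ref{cor}, and we do not treat Bertrand competition.
The terminal payoffs in Theorem~\ref{thm:nonunique} are not concave.
For concave $u_T$, including $u_T=0$, we do not know whether uniqueness persists when both conditions of Theorem~\ref{thm:unique} fail.
We prove existence only for $F=0$ (Lemma~\ref{lem:exist}); for the case with jumps see \cite{GIN}.
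\end{remark}

\section{Auxiliary lemmas}\label{sec:aux}

With $y=q+z$, Assumption~\ref{as:P} gives $A'\ge-A/y$, and hence
\begin{equation}\label{eq:Rqq}
-R_{qq}=2A(y)+qA'(y)\ge A(y)\Big(1+\frac zy\Big),\qquad -R_{qz}=A(y)+qA'(y)\ge A(y)\frac zy .
\end{equation}
Also $0\le-R_z\le yA(y)$, and $R$ is continuous on $[0,\infty)^2$.
Thus $q^*(\xi,z)$ is unique, and it is positive exactly when $\xi<P(z)$.
In that region $R_q(q^*,z)=\xi$, and
\begin{equation}\label{eq:wa}
w:=-q^*_\xi=H_{\xi\xi}=\frac1{2A+q^*A'},\qquad a:=-q^*_z=H_{\xi z}=\frac{A+q^*A'}{2A+q^*A'},
\end{equation}
with $A$ and $A'$ evaluated at $q^*+z$.
We have $0<w\le1/A$ and $0\le a<1$, with $a>0$ if $z>0$.
In particular $q^*$ is locally Lipschitz and nonincreasing in both variables.
The loss from choosing $q\ge0$ in place of $q^*=q^*(\xi,z)$ is
\begin{equation}\label{eq:D}
D(q;\xi,z):=H(\xi,z)-R(q,z)+q\xi\ \ge\ \int_{q^*}^q(q-q')\,|R_{qq}(q',z)|\dif q'\ \ge0 .
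\end{equation}
This follows from Taylor's formula and the optimality condition $(\xi-R_q(q^*,z))(q-q^*)\ge0$.

\begin{lemma}[Verification and bounds]\label{lem:verif}
Let $(u,m,z)$ be a solution. For every bounded predictable control $q$ and every starting point $(t_0,x)$,
\begin{equation}\label{eq:verif}
J(q,z)=u(t_0,x)-\bb E\int_{t_0}^{T\wedge\tau}e^{-r(t-t_0)}D\big(q_t;u_x(t,X_t),z(t)\big)\dif t .
\end{equation}
Moreover $u_x\ge-c_0$, $z<\bar y$ a.e., and $q^*(u_x,z)+z<\bar y$ wherever $q^*(u_x,z)>0$.
Under Assumption~\ref{as:gamma}, $q^*(u_x,z)\le\bar y/2$.
\end{lemma}

\begin{proof}
Apply It\^o's formula, in Krylov's form for Sobolev functions \cite{Kry}, to $e^{-rt}u(t,X_t)$ up to the exit time from a compact subset of $(0,T)\times(0,\infty)$.
Since $u$ is bounded and continuous, and $R$ and $D$ are bounded along the path, \eqref{eq:verif} follows by exhaustion.
Thus $u$ is the value function and the feedback $q^*(u_x,z)$ is optimal.

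Let a producer starting at $x+h$, $h>0$, copy the optimal control of one starting at $x$, with the same noise, and stop producing when the latter exits.
Their revenues agree. Since $u_T\ge0$ and $u_T'\ge-c_0$, we get $u(t_0,x+h)\ge u(t_0,x)-c_0h$.

If $q=q^*(u_x,z)>0$ and $y=q+z$, then $P(y)-qA(y)=u_x\ge P(\bar y)$, so $y<\bar y$.
If $z(t)>0$, market clearing forces $q^*>0$ somewhere, so $z(t)<\bar y$.
Finally, if $A$ is nonincreasing then $qA(y)\le P(y)-P(\bar y)\le(\bar y-y)A(y)$, so $2q\le\bar y$.
\end{proof}

\begin{lemma}[Existence without jumps]\label{lem:exist}
Let $F=0$, let $\varepsilon(\cdot)$ be Lipschitz and let $m_0\in C_c^\infty(0,\infty)$.
Let $u_T^\kappa\in C_b^3$ satisfy Assumption~\ref{as:data} with a fixed $c_0$, and depend continuously in $C_b^2$ on a parameter $\kappa$ in a compact interval.
\begin{enumerate}
\item For each $\kappa$ there is a solution. If $\varepsilon(T)=0$ and \eqref{eq:compat} holds, every solution is classical.
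\item If the solution is unique for every $\kappa$, then $z$ and $u_x$ depend continuously on $\kappa$ in the supremum norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the controls to $[0,\bar y]$, and let $\hat H$ and $\hat q=\min\{q^*,\bar y\}$ be the resulting Hamiltonian and maximizer.
Both are Lipschitz on $\bb R\times[0,\hat z]$, where $\hat z=\bar y\sup\varepsilon$.
The proof of Lemma~\ref{lem:verif} applies to the restricted problem and gives $u_x\ge-c_0$.
Hence the restricted and unrestricted systems have the same solutions.

The Dirichlet heat semigroup $S_t$ on $(0,\infty)$ satisfies
\[
\|\partial_xS_t\|_{L^\infty\to L^\infty}+\|S_t\partial_x\|_{L^1\to L^1}\le Ct^{-1/2}.
\]
Given a measurable $z$ with values in $[0,\hat z]$, Duhamel's formula and the contraction principle therefore give a unique solution $u$ of the first equation.
They also give a unique solution $m$ of the second equation, which is the law of the killed diffusion.
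The maps $(z,\kappa)\mapsto u_x\in L^\infty$ and $(z,\kappa)\mapsto m\in C([0,T];L^1)$ are continuous when $z$ carries the supremum norm.
The source terms are bounded in $L^\infty$ and $L^1$ respectively. So, for small $\alpha$, $u_x$ is bounded in $C^{\alpha/2,\alpha}$ and $m$ in $C^{\alpha/2}([0,T];L^1)$, uniformly in $(z,\kappa)$.

Define $\Psi(z,\kappa)(t)$ as the solution $\zeta\in[0,\hat z]$ of
\[
\zeta=\varepsilon(t)\int\hat q(u_x(t,x),\zeta)\,m(t,x)\dif x .
\]
The right side is nonincreasing in $\zeta$.
Hence $\Psi$ is well defined and continuous, and its range is bounded in $C^{\alpha/2}([0,T])$.
Solutions correspond to fixed points of $\Psi(\cdot,\kappa)$, and Schauder's theorem provides one.
The set of pairs $(z,\kappa)$ with $z=\Psi(z,\kappa)$ is compact, which proves item 2.

For any solution, $H(u_x,z)$ is H\"older continuous.
If $\varepsilon(T)=0$, then \eqref{eq:compat} is the first-order compatibility condition, and $u\in C^{1+\alpha/2,2+\alpha}$ by the Schauder estimate \cite[Theorem IV.5.2]{LSU}.
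The drift is then Lipschitz in $x$, and $m\in W^{1,2}_p$ by the $L^p$ estimate \cite[Theorem IV.9.1]{LSU}.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

In this section Assumption~\ref{as:gamma} holds and $(u_i,m_i,z_i)$, $i=1,2$, are two solutions.
Divide $x,q,z,\sigma,Z$ by $\bar y$, divide $u$ by $\bar y^2A(\bar y)$, and replace $P$ by $P(\bar y\,\cdot)/(\bar yA(\bar y))$.
This preserves $\gamma$ and $\varepsilon$, and $Z$ remains a L\'evy process, which is all we use about it.
So we may assume
\[
\bar y=1,\qquad A(1)=1 .
\]
Assumption~\ref{as:gamma} gives
\begin{equation}\label{eq:A}
A(y')\le A(y)\le(y'/y)^\gamma A(y')\quad\text{for }y\le y',\qquad 1\le A(y)\le1/y\quad\text{for }y\le1 .
\end{equation}
We also have
\begin{equation}\label{eq:curv}
-R_{qq}\ge1\quad\text{on }(0,\tfrac12]\times[0,1].
\end{equation}
For $y\le1$ this is immediate from \eqref{eq:Rqq}. For $1\le y\le\frac32$ we have $A(y)\ge\frac23$ and $1+z/y=2-q/y\ge\frac32$.

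\subsection{Energy identity}

On one probability space let $X=X_0+\sigma W+Z$, with $X_0\sim m_0$, $W$ and $Z$ independent. Set
\[
q_i(t)=q^*\big(\partial_xu_i(t,X_t),z_i(t)\big)\mathbf 1_{\{t<\tau\}},\qquad
p_i(t)=\exp\Big(-\frac1\sigma\int_0^tq_i\dif W-\frac1{2\sigma^2}\int_0^tq_i^2\dif s\Big).
\]
By Girsanov's theorem, $X$ follows the dynamics of the $i$th solution under $p_i(T)\bb P$. In particular
\begin{equation}\label{eq:clear}
z_i=\varepsilon Q_i,\qquad Q_i:=\bb E[p_iq_i].
\end{equation}
Let $D_1=D(q_2;\partial_xu_1(t,X_t),z_1)$ and $D_2=D(q_1;\partial_xu_2(t,X_t),z_2)$ for $t<\tau$, and $D_1=D_2=0$ afterwards.
With $g(q)=R(q,z_2)-R(q,z_1)$, define the following functions of time:
\begin{gather*}
\s D=\bb E[p_2D_1+p_1D_2],\qquad \Delta=\bb E[p_2g(q_2)-p_1g(q_1)],\\
\s S=\bb E\big[\sqrt{p_1p_2}\,(q_1-q_2)^2\big],\qquad \s H=\big(\bb E(\sqrt{p_1}-\sqrt{p_2})^2\big)^{1/2}.
\end{gather*}
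All four are symmetric in the two solutions. By \eqref{eq:D} and \eqref{eq:curv},
\begin{equation}\label{eq:Dlower}
D_i\ge\tfrac12(q_1-q_2)^2,\qquad\text{so that}\qquad\s S\le\s D .
\end{equation}

\begin{lemma}\label{lem:energy}
We have
\[
\int_0^Te^{-rt}\s D\dif t=\int_0^Te^{-rt}\Delta\dif t,\qquad
\int_0^Te^{-rt}\s H^2\dif t\le\frac{T_r}{4\sigma^2}\int_0^Te^{-rt}\s S\dif t .
\]
\end{lemma}

\begin{proof}
Average \eqref{eq:verif} over $m_0$. The first integral equals $J(q_1,z_1)-J(q_2,z_1)+J(q_2,z_2)-J(q_1,z_2)$.
The terminal payoffs cancel in this sum, and what remains is the integral of $e^{-rt}\Delta$.

The process $\sqrt{p_1p_2}$ is an exponential martingale multiplied by $\exp\big(-\int_0^t(q_1-q_2)^2\dif s/(8\sigma^2)\big)$.
This gives the standard formula for the Hellinger distance (cf.\ \cite[Chapter IV]{JS}),
\[
\s H(t)^2=2-2\,\bb E\sqrt{p_1p_2}=\frac1{4\sigma^2}\int_0^t\s S\dif s .
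\]
Multiply by $e^{-rt}$, integrate, and use $\int_s^Te^{-rt}\dif t\le T_re^{-rs}$.
\end{proof}

\subsection{Estimates on the coupling term}

Fix a time at which \eqref{eq:clear} holds, and label the solutions so that $z_1\ge z_2$ at that time.
If $z_1=z_2$ then $\Delta=0$.
If $z_1>z_2=0$ then $q_2=0$ almost surely and $g\ge0$, so $\Delta\le0$.
In the next two proofs we may therefore assume $0<z_2<z_1<1$, and then
\[
g(q)=q\int_{z_2}^{z_1}A(q+z)\dif z .
\]
We will use the elementary inequality, valid for $f_1,f_2\ge0$,
\begin{equation}\label{eq:split}
p_1f_1-p_2f_2\le p_1(f_1-f_2)_++f_1(p_1-p_2)_+\le p_1(f_1-f_2)_++2f_1\sqrt{p_1}\,\big|\sqrt{p_1}-\sqrt{p_2}\big| .
\end{equation}

\begin{lemma}[Estimate independent of $\varepsilon$]\label{lem:key}
We have $\Delta\le\frac{15}{16}\,\bb E[p_1D_2]+\frac{20}{e}\gamma^2\s H^2$.
\end{lemma}

\begin{proof}
Put $\theta=z_2/z_1$, $G=\int_{z_2}^{z_1}A(z)\dif z$ and
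\[
\varphi(q)=Gq-g(q)=q\int_{z_2}^{z_1}\big(A(z)-A(q+z)\big)\dif z\in[0,Gq].
\]

\emph{Step 1: market clearing.}
Let $\Phi=\bb E[p_1\varphi(q_1)-p_2\varphi(q_2)]$.
By \eqref{eq:clear} we have $Q_2=\theta Q_1$, so
\[
\Delta=\Phi-(1-\theta)GQ_1,\qquad \Phi\le GQ_1 .
\]
Let $\mu=\theta$ if $\theta\le\frac12$, and $\mu=1/(4(1-\theta))$ otherwise.
Then $\nu-(1-\theta)\le\mu\nu_+^2$ for every $\nu\le1$.
For $\theta\le\frac12$ and $\nu\in[0,1]$ this is because $\theta\nu^2-\nu+1-\theta=(1-\nu)(1-\theta-\theta\nu)$, and for $\theta>\frac12$ it is Young's inequality.
Taking $\nu=\Phi/(GQ_1)$, we get
\begin{equation}\label{eq:step1}
\Delta\le\frac{\mu\,\Phi_+^2}{GQ_1}.
\end{equation}

\emph{Step 2: the increment of $\varphi$.}
Suppose $q_1>q_2$ and let $0\le q\le q_1$. Writing $y=q+z$,
\[
\varphi'(q)=\int_{z_2}^{z_1}\big(A(z)-A(y)-qA'(y)\big)\dif z .
\]
By \eqref{eq:Rqq} and \eqref{eq:A}, $0\le\varphi'\le G$.
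Since $A(z)\le A(y)y/z$ and $-A'(y)\le A(y)/y$, the integrand is at most
\[
\frac{q}{z}A(y)\Big(1+\frac zy\Big)=\frac1z\cdot yA(y)\cdot\frac qy\Big(2-\frac qy\Big).
\]
This expression is nondecreasing in $q$, so we may replace $q$ by $q_1$ in it. Let
\[
k=A(q_1+z_2)\Big(1+\frac{z_2}{q_1+z_2}\Big).
\]
The derivative of $\log(1+z/(q_1+z))$ with respect to $\log z$ is at most $q_1z/(q_1+z)^2\le\frac14$. Hence
\[
\varphi'(q)\le q_1k\int_{z_2}^{z_1}\Big(\frac z{z_2}\Big)^{1/4}\frac{\mathrm{d}z}z=4q_1k\,(\theta^{-1/4}-1).
\]
On the other hand, \eqref{eq:Rqq} gives $-R_{qq}(q,z_2)\ge k$ for $q\le q_1$, so $D_2\ge\frac12k(q_1-q_2)^2$.
Multiplying the two bounds on $\varphi'$, we obtain
\begin{equation}\label{eq:step2}
\big(\varphi(q_1)-\varphi(q_2)\big)_+^2\le8(\theta^{-1/4}-1)\,G\,q_1D_2 .
\end{equation}
This is trivially true when $q_1\le q_2$.

\emph{Step 3: the size of $\varphi$.}
Suppose $q_1>0$. For $z\in[z_2,z_1]$ we have $y=q_1+z\le1$ by Lemma~\ref{lem:verif}.
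By \eqref{eq:A} and the convexity of $\sinh$ on $[0,\infty)$,
\[
\frac{(A(z)-A(y))^2}{A(z)A(y)}=4\sinh^2\Big(\frac12\log\frac{A(z)}{A(y)}\Big)\le4\gamma^2\sinh^2\Big(\frac12\log\frac yz\Big)=\frac{\gamma^2q_1^2}{yz}.
\]
Since $q_1^2A(y)/y\le yA(y)\le1$, it follows that $(A(z)-A(y))^2/A(z)\le\gamma^2/z$.
The Cauchy--Schwarz inequality and $q_1\le\frac12$ give
\begin{equation}\label{eq:step3}
\varphi(q_1)^2\le\tfrac12\gamma^2\log(1/\theta)\,G\,q_1 .
\end{equation}

\emph{Step 4: conclusion.}
Insert \eqref{eq:step2} and \eqref{eq:step3} in \eqref{eq:split} and use Cauchy--Schwarz:
\[
\Phi\le\sqrt{GQ_1}\Big(\sqrt{8(\theta^{-1/4}-1)\,\bb E[p_1D_2]}+\gamma\sqrt{2\log(1/\theta)}\,\s H\Big).
\]
The factor $GQ_1$ cancels in \eqref{eq:step1}. Moreover
\[
8\mu(\theta^{-1/4}-1)\le\tfrac{27}{32},\qquad \mu\log(1/\theta)\le\tfrac1e .
\]
For $\theta\le\frac12$ these are the maxima of $8(\theta^{3/4}-\theta)$ and $\theta\log(1/\theta)$.
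For $\theta\ge\frac12$ both left sides are decreasing, by convexity of $\theta^{-1/4}$ and $-\log\theta$. Thus
\[
\Delta\le\Big(\sqrt{\tfrac{27}{32}\,\bb E[p_1D_2]}+\gamma\sqrt{2/e}\,\s H\Big)^2,
\]
and we conclude with $(b+b')^2\le\frac{10}9b^2+10b'^2$.
\end{proof}

\begin{lemma}[Estimate for small $\varepsilon$]\label{lem:small}
If $\varepsilon=\varepsilon(t)\le1$, then $\Delta\le16\sqrt\varepsilon\,(\s D+\s H^2)$.
\end{lemma}

\begin{proof}
Let $h=z_1-z_2$, $A_1=A(z_1)\ge1$ and $f(q)=\sqrt{A(q+z_2)}$. By \eqref{eq:Rqq} and \eqref{eq:A},
\[
0\le g'(q)\le f(q)\int_{z_2}^{z_1}\sqrt{A_1z_1/z}\dif z\le2h\sqrt{A_1}\,f(q).
\]
Since $f(q)\sqrt{q+z_2}$ is nondecreasing, $\int_{q_1}^qf\le2(q-q_1)f(q)$ for $q\ge q_1$. So, when $q_2>q_1$,
\[
\Big(\int_{q_1}^{q_2}f\Big)^2\le4\int_{q_1}^{q_2}(q-q_1)f(q)^2\dif q\le4D_2 .
\]
Also $0\le g(q_2)\le h$ and $\bb E(p_2-p_1)_+=\frac12\bb E|p_1-p_2|\le\s H$.
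Writing $\Delta=\bb E[p_1(g(q_2)-g(q_1))+(p_2-p_1)g(q_2)]$, we get
\[
\Delta\le h\sqrt{A_1}\,\big(4\sqrt{\s D}+\s H\big).
\]

When $q_1>q_2$ we have $D_2\ge\frac12A(q_1+z_1)(q_1-q_2)^2$, and $A(q_1+z_1)\ge A_1/(1+q_1/z_1)$.
By \eqref{eq:clear} and $z_1A_1\le1$,
\[
\bb E[p_1(1+q_1/z_1)]=1+1/\varepsilon,\qquad \bb E[p_1q_1^2]\le1/(2\varepsilon A_1).
\]
Applying \eqref{eq:split} to $h=\varepsilon\,\bb E[p_1q_1-p_2q_2]$ therefore gives
\[
h\sqrt{A_1}\le\sqrt{2\varepsilon(1+\varepsilon)\s D}+\sqrt{2\varepsilon}\,\s H\le2\sqrt\varepsilon\,\big(\sqrt{\s D}+\s H\big).
\]
Hence $\Delta\le8\sqrt\varepsilon(\sqrt{\s D}+\s H)^2$, which implies the claim.
\end{proof}

\section{Proof of uniqueness for the system \eqref{eq:main}}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We keep the normalization of Section~\ref{sec:apriori}.
By Lemma~\ref{lem:key} and \eqref{eq:Dlower}, for a.e.\ $t$,
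\[
\s D-\Delta\ge\tfrac12\,\bb E\big[(p_2+\tfrac1{16}p_1)(q_1-q_2)^2\big]-\tfrac{20}e\gamma^2\s H^2\ge\tfrac14\s S-\tfrac{20}e\gamma^2\s H^2 .
\]
The two outer expressions do not depend on the labelling, so we may integrate in time. Lemma~\ref{lem:energy} gives
\[
0\ge\Big(\frac14-\frac{5\gamma^2T_r}{e\sigma^2}\Big)\int_0^Te^{-rt}\s S\dif t .
\]
Under (i) the factor in parentheses is at least $\frac14-\frac5{8e}>0$, so $\s S=0$ a.e.

Under (ii), Lemmas~\ref{lem:energy} and~\ref{lem:small} and the bound $\s S\le\s D$ give
\[
\int_0^Te^{-rt}\s D\dif t\le\Big(16+\frac{4T_r}{\sigma^2}\Big)\sqrt{\sup\varepsilon}\int_0^Te^{-rt}\s D\dif t .
\]
So $\s D=\s S=0$ a.e.

In both cases $q_1=q_2$ almost everywhere.
Hence $p_1=p_2$, $m_1=m_2$, and $z_1=z_2$ a.e.\ by \eqref{eq:clear}.
By Lemma~\ref{lem:verif}, $u_1$ and $u_2$ are value functions of the same control problem, so they coincide.
\end{proof}

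\section{Proof of non-uniqueness for the system \eqref{eq:main}}\label{sec:nonunique}

Most producers in our example behave as if their reserves were unlimited.
Each of two small groups chooses between two marginal values of terminal reserves.
The effect of this choice on output is governed by $w$, and the effect of the market on the choice is governed by $a$.
If demand is curved, $w$ and $a$ drift in opposite directions over time for the second group.
The interaction matrix of the two groups then has negative determinant, and this is incompatible with uniqueness.

We prove both cases of Theorem~\ref{thm:nonunique} together, setting $\gamma=1$ in case (a) and $\gamma=1-\rho$ in case (b).
Positive constants $c,C$ may depend on $\varepsilon,r,T$, and on $P$ in case (a).
They never depend on $\sigma$, on the parameters $d$ and $\kappa_2$ introduced below, or on $\rho$ in case (b).
Constants $c_d,C_d$ and the symbol $O_d$ may depend on $d$ as well.
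We will fix $d$ small and then take $\sigma$ small.

\subsection{Opposite monotonicity}

\begin{lemma}\label{lem:opposite}
There are $\lambda\ge c$, $\bar z\ge z_0+c$ and $\bar\xi$ with $\lambda e^{rT}+c\le\bar\xi\le P(\bar z)-c$, and constants $w_*,a_*$, with the following property.
On $\s K=[0,\bar\xi]\times[0,\bar z]$,
\[
w=w_*+\gamma\tilde w,\qquad a=a_*+\gamma\tilde a,\qquad\|\tilde w\|_{C^1}+\|\tilde a\|_{C^1}\le C,\qquad w\ge c .
\]
Furthermore $a(0,z_0)\ge c$, and
\[
\tilde w_\xi(\xi,z_0)\,\tilde a_\xi(\xi,z_0)\le-c\quad\text{for }\lambda\le\xi\le\lambda e^{rT}.
\]
\end{lemma}

\begin{proof}
If $\bar\xi<P(\bar z)$, then $q^*$ is bounded below by a positive constant on $\s K$, so $w$ and $a$ are $C^1$ there.
Regard the expressions \eqref{eq:wa} as functions of $q=q^*$, and recall that $q^*_\xi=-w<0$.

In case (a), take $w_*=a_*=0$. At $q=0$ and $z=z_0$,
\[
\partial_qw=-\frac{3A'(z_0)}{4A(z_0)^2},\qquad \partial_qa=\frac{A'(z_0)}{4A(z_0)} .
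\]
These are nonzero and have opposite signs.
So $w_\xi a_\xi<0$ at $z=z_0$ on some interval $[\lambda,\lambda e^{rT_0}]\subset(0,P(z_0))$ close to $P(z_0)$.

In case (b), we have $A(y)=y^{-\gamma}$. With $N=(2-\gamma)q+2z$,
\[
w=\frac{y^{1+\gamma}}N,\quad a=\frac{(1-\gamma)q+z}N,\qquad \partial_q\log w=\gamma\,\frac{N+z}{yN},\quad \partial_qa=-\gamma\,\frac z{N^2}.
\]
Take $\lambda e^{rT}=\frac12P(z_0)$, $\bar\xi=\frac34P(z_0)$, $P(\bar z)=\frac78P(z_0)$ and $w_*=a_*=\frac12$.
All quantities are smooth in $\gamma\in[0,1]$, and $w=a=\frac12$ at $\gamma=0$.
Thus $\tilde w$ and $\tilde a$ extend smoothly to $\gamma=0$.
By the formulas above, their $\xi$-derivatives at $z=z_0$ are nonzero and of opposite signs for all $\gamma\in[0,1]$.
The uniform bounds follow by compactness.
\end{proof}

\subsection{The data}

Let $\bar q=P^{-1}(-1)$, $L=\bar qT+2$ and $x_j=3(j+1)L$ for $j=0,1,2$. For small $d>0$ and $\sigma\le1$, set
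\[
m_0=\sum_{j=0}^2\delta_jm_0^j,\qquad \delta_1=d,\quad\delta_2=d^2,\quad\delta_0=1-d-d^2,
\]
where $m_0^j$ is a smooth probability density supported in $\{|x-x_j|\le\sigma^2\}$.
Put $\lambda_1=0$ and $\lambda_2=\lambda$. For $j\in\{1,2\}$ and $o\in\{0,1\}$ define
\[
\ell_{j,o}(x)=(\lambda_j+od)(x-x_j)+o\kappa_j,\qquad \xi_{j,o}(t)=(\lambda_j+od)e^{rt}.
\]
We take $d$ so small that $\xi_{j,o}\le\bar\xi$.
The number $\kappa_1\in[0,\bar qT]$ will be fixed below, and $\kappa_2$ varies in $[-1,\bar qT+1]$.

On $[x_0-L,x_0+L]$ let $u_T$ be constant. On $[x_j-L,x_j+L]$, $j=1,2$, let
\begin{equation}\label{eq:uT}
e^{-rT}u_T=b_j+\sigma^2\log\big(e^{\ell_{j,0}/\sigma^2}+e^{\ell_{j,1}/\sigma^2}\big).
\end{equation}
The right side is within $\sigma^2$ of $b_j+\max_o\ell_{j,o}$.
Near $x=0$ let $u_T(x)=\int_0^xe^{-2H(1,0)y/\sigma^2}\dif y$, so that \eqref{eq:compat} holds.
Choose the constants of the successive pieces large enough that the pieces can be joined by a partition of unity into a smooth nondecreasing function.
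This function depends smoothly on $\kappa_2$ and is bounded by $C$.

For the first version of the theorem, let $u_T$ be constant for large $x$ and let $\varepsilon(t)\equiv\varepsilon$.
For the second, let $u_T$ decrease to zero beyond $x_2+2L$ with slope at least $-c_0$.
Here $c_0\in(0,1]$ is so small that $\varepsilon q^*(-c_0,\bar z)\le\bar z$.
In that version we also let $\varepsilon(t)$ decrease smoothly from $\varepsilon$ to $0$ on $[T-\sigma^2,T]$.

In both versions Lemma~\ref{lem:verif} gives $z\le\varepsilon q^*(-c_0,z)$. So every solution satisfies
\begin{equation}\label{eq:range}
0\le z\le\bar z,\qquad 0\le q^*(u_x,z)\le\bar q .
\end{equation}

\subsection{Description of the equilibria}

Given a solution, consider a producer of group $j\in\{1,2\}$, that is, with $X_0\sim m_0^j$.
Define the random variable $\mathbf o$ to be $1$ if $\tau>T$ and $\ell_{j,1}(X_T)>\ell_{j,0}(X_T)$, and $0$ otherwise.
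Let $s_j=\bb P(\mathbf o=1)$ and $s=(s_1,s_2)$. We also define
\begin{align*}
\Gamma_j(z)&=\int_0^Te^{-rt}\big[H(\xi_{j,0},z)-H(\xi_{j,1},z)\big]\dif t\in[0,\bar qT],\\
\s Q(t,\zeta,s)&=\delta_0q^*(0,\zeta)+\sum_{j=1}^2\delta_j\big[(1-s_j)q^*(\xi_{j,0},\zeta)+s_jq^*(\xi_{j,1},\zeta)\big].
\end{align*}

\begin{lemma}\label{lem:describe}
Every solution satisfies
\begin{gather}
s_j\big(\Gamma_j(z)-\kappa_j\big)_++(1-s_j)\big(\kappa_j-\Gamma_j(z)\big)_+\le C_d\sigma^2\qquad(j=1,2),\label{eq:indiff}\\
z(t)=\varepsilon\s Q(t,z(t),s)+E(t),\qquad\|E\|_2\le C_d\sigma .\label{eq:approx}
\end{gather}
\end{lemma}

\begin{proof}
Fix $j\in\{1,2\}$ and let $q$ be the equilibrium control of a producer of group $j$. For $o\in\{0,1\}$ set
\begin{gather*}
V_o=\int_0^Te^{-rt}H(\xi_{j,o},z)\dif t+o\kappa_j,\qquad V^*=\max\{V_0,V_1\},\\
D^o_t=e^{-rt}D\big(q_t;\xi_{j,o}(t),z(t)\big),\qquad Y_o=V^*-V_o+\int_0^TD^o_t\dif t\ge0 .
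\end{gather*}
Note that $V_0-V_1=\Gamma_j(z)-\kappa_j$.

On the event $\{\sigma\sup_t|W_t|\le1\}$, any control bounded by $\bar q$ keeps $X$ in $[x_j-L,x_j+L]$.
The complement has probability at most $4e^{-1/(2\sigma^2T)}$, and so contributes $O(\sigma^2)$ to all expectations below.
On this event, \eqref{eq:uT} and $X_T=X_0-\int_0^Tq\dif t+\sigma W_T$ show that the realized payoff is
\[
b_j+V^*-Y_{\mathbf o}+(\lambda_j+\mathbf od)\sigma W_T+O(\sigma^2).
\]
If $V_o=V^*$, the deterministic control $q^*(\xi_{j,o}(t),z(t))$ has expected payoff at least $b_j+V^*-C\sigma^2$.
Optimality of $q$ therefore gives
\begin{equation}\label{eq:opt}
\bb E\,Y_{\mathbf o}\le\bb E[\mathbf o\,d\sigma W_T]+C\sigma^2 .
\end{equation}

The trivial bound on the right side is $O(\sigma)$, which is too weak for case (b).
To improve it we use the potential familiar from the method of exponential weights.
By \eqref{eq:D} and \eqref{eq:range},
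\begin{equation}\label{eq:Dquad}
D_t^o\ge c\,\big(q_t-q^*(\xi_{j,o},z)\big)^2 .
\end{equation}
Since $q^*(\xi_{j,0},z)-q^*(\xi_{j,1},z)\ge cd$, it follows that $D^0_t+D^1_t\ge c_d$. Let
\[
\Xi_o(t)=-\frac12\int_0^tD^o_{t'}\dif t'+o\,d\sigma W_t,\qquad \beta=\frac{c_d}{d^2\sigma^2},\qquad \pi_o=\frac{e^{\beta\Xi_o}}{e^{\beta\Xi_0}+e^{\beta\Xi_1}} .
\]
By It\^o's formula, the drift of $\beta^{-1}\log(e^{\beta\Xi_0}+e^{\beta\Xi_1})$ is
\[
-\tfrac12(\pi_0D^0+\pi_1D^1)+\tfrac12\beta d^2\sigma^2\pi_0\pi_1\le\tfrac12\pi_0\pi_1\big(c_d-D^0-D^1\big)\le0 .
\]
Consequently
\[
\bb E\big[-\tfrac12Y_{\mathbf o}+\mathbf o\,d\sigma W_T\big]\le\bb E\max_o\Xi_o(T)\le\beta^{-1}\log2 .
\]
Together with \eqref{eq:opt}, this gives $\bb E\,Y_{\mathbf o}\le C_d\sigma^2$.

The term $V^*-V_{\mathbf o}$ in $Y_{\mathbf o}$ yields \eqref{eq:indiff}.
The integral term, with \eqref{eq:Dquad} and Jensen's inequality, yields
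\[
\big\|\bb Eq_t-(1-s_j)q^*(\xi_{j,0},z)-s_jq^*(\xi_{j,1},z)\big\|_2\le C_d\sigma .
\]
For group $0$ there is a single slope, namely $0$, and the argument leading to \eqref{eq:opt} gives $\|\bb Eq_t-q^*(0,z)\|_2\le C\sigma$.
Summing over the groups and using $\|\varepsilon(\cdot)-\varepsilon\|_2\le\varepsilon\sigma$, we obtain \eqref{eq:approx}.
\end{proof}

\begin{lemma}[Interaction matrix]\label{lem:matrix}
Let $d$ be sufficiently small, and then $\sigma$ sufficiently small.
Let $(z,s)$ and $(z',s')$ satisfy \eqref{eq:approx}, with $z,z'$ valued in $[0,\bar z]$ and $s,s'\in[0,1]^2$.
Then there is a $2\times2$ matrix $M$ such that
\begin{equation}\label{eq:diff}
\Gamma_i(z')-\Gamma_i(z)=d^2\sum_{j=1}^2M_{ij}\,\delta_j(s_j'-s_j)+\eta_i\qquad(i=1,2),
\end{equation}
where
\[
|M_{ij}|\le C,\quad M_{11}\ge c,\quad\det M\le-c\gamma^2,\qquad|\eta_1|\le C_d\sigma,\quad\Big|\eta_2-\frac{M_{21}}{M_{11}}\eta_1\Big|\le C_d\gamma\sigma .
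\]
\end{lemma}

\begin{proof}
For each $t$ we define three kinds of averages.
Let $w_j$ be the average of $w(\cdot,z(t))$ over $[\xi_{j,0},\xi_{j,1}]$.
Let $a_j$ be the average of $a(\xi,\zeta)$ over $\xi\in[\xi_{j,0},\xi_{j,1}]$ and $\zeta$ between $z(t)$ and $z'(t)$.
Let $\bar a\in[0,1]$ be the average of $-\partial_\zeta\s Q(t,\zeta,s')$ over $\zeta$ between $z(t)$ and $z'(t)$.

Subtracting the two instances of \eqref{eq:approx} and using \eqref{eq:wa}, we find
\[
(1+\varepsilon\bar a)(z'-z)=-\varepsilon de^{rt}\sum_{j=1}^2\delta_j(s_j'-s_j)w_j+E'-E .
\]
Since $H_{\xi z}=a$, we also have
\[
\Gamma_i(z')-\Gamma_i(z)=-d\int_0^Ta_i\,(z'-z)\dif t .
\]
Write $\langle f\rangle=\int_0^Tf\,\varepsilon e^{rt}(1+\varepsilon\bar a)^{-1}\dif t$. Then \eqref{eq:diff} holds with
\[
M_{ij}=\langle a_iw_j\rangle,\qquad\eta_i=-d\int_0^Ta_i\,\frac{E'-E}{1+\varepsilon\bar a}\dif t .
\]

By Lemma~\ref{lem:opposite}, the functions $f_a=(a_2-a_1)/\gamma$ and $f_w=(w_2-w_1)/\gamma$ are bounded by $C$.
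Row and column operations give
\begin{equation}\label{eq:det}
\gamma^{-2}\det M=\langle a_1w_1\rangle\langle f_af_w\rangle-\langle a_1f_w\rangle\langle f_aw_1\rangle .
\end{equation}
The map $\zeta\mapsto\zeta-\varepsilon q^*(0,\zeta)$ has slope at least $1$ and vanishes at $z_0$.
So \eqref{eq:approx} implies $\|z-z_0\|_2+\|z'-z_0\|_2\le Cd+C_d\sigma$.
Up to errors of this size in $L^2$, the functions $a_1$ and $\bar a$ equal the constant $a^0=a(0,z_0)$, and $w_1$ equals the constant $w^0=w(0,z_0)$.
Up to such errors, $f_a$ and $f_w$ equal
\[
f_a^0(t)=\tilde a(\lambda e^{rt},z_0)-\tilde a(0,z_0),\qquad f_w^0(t)=\tilde w(\lambda e^{rt},z_0)-\tilde w(0,z_0).
\]
Hence $M_{11}\ge c$. Moreover the right side of \eqref{eq:det} differs by at most $Cd+C_d\sigma$ from
\[
\frac{a^0w^0\varepsilon^2}{2(1+\varepsilon a^0)^2}\int_0^T\!\!\int_0^T\big(f_a^0(t)-f_a^0(t')\big)\big(f_w^0(t)-f_w^0(t')\big)e^{r(t+t')}\dif t\dif t' .
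\]
By Lemma~\ref{lem:opposite} and $r>0$, the integrand is at most $-c|t-t'|^2$. This proves $\det M\le-c\gamma^2$.

Finally $|M_{21}-M_{11}|\le C\gamma$, so $|a_2-(M_{21}/M_{11})a_1|\le C\gamma$.
The bounds on $\eta_1$ and $\eta_2$ follow from $\|E'-E\|_2\le C_d\sigma$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
Let $s^\circ=(\frac12,\frac12)$, and let $z^\circ(t)\in[0,z_0]$ be the unique solution of $z^\circ=\varepsilon\s Q(t,z^\circ,s^\circ)$.
We fix $\kappa_1=\Gamma_1(z^\circ)$.

\emph{Step 1: group 1 is nearly indifferent, whatever $\kappa_2$ is.}
For any solution, Lemma~\ref{lem:matrix} applied to $(z^\circ,s^\circ)$ and $(z,s)$ gives
\[
\Gamma_1(z)-\kappa_1=d^3\big[M_{11}(s_1-\tfrac12)+d\,M_{12}(s_2-\tfrac12)\big]+O_d(\sigma).
\]
Fix $d$ so small that the lemma applies and $d|M_{12}|\le M_{11}/4$.
If $|s_1-\frac12|\ge\frac14$ and $\sigma$ is small, then $\Gamma_1(z)-\kappa_1$ has the sign of $s_1-\frac12$ and modulus at least $cd^3$.
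This contradicts \eqref{eq:indiff} for small $\sigma$.
Hence $s_1\in(\frac14,\frac34)$, and \eqref{eq:indiff} gives
\begin{equation}\label{eq:group1}
|\Gamma_1(z)-\kappa_1|\le C_d\sigma^2 .
\end{equation}

\emph{Step 2: uniqueness would make $s_2$ rise continuously.}
By Lemma~\ref{lem:exist} there is a solution for each $\kappa_2\in[-1,\bar qT+1]$.
Suppose that it is always unique.
By the same lemma, the drift then depends continuously on $\kappa_2$.
So does the density of group $2$ at time $T$, in $L^1$, and therefore so does $s_2$.

Since $0\le\Gamma_2\le\bar qT$, inequality \eqref{eq:indiff} shows that $s_2<\frac14$ at $\kappa_2=-1$ and $s_2>\frac34$ at $\kappa_2=\bar qT+1$.
Thus there are $\kappa_2<\kappa_2'$ whose solutions $(z,s)$ and $(z',s')$ have $s_2=\frac14$ and $s_2'=\frac34$.
By \eqref{eq:indiff},
\begin{equation}\label{eq:group2}
|\Gamma_2(z)-\kappa_2|+|\Gamma_2(z')-\kappa_2'|\le C_d\sigma^2 .
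\end{equation}

\emph{Step 3: contradiction.}
Eliminating $s_1'-s_1$ from \eqref{eq:diff}, we get
\[
\Gamma_2(z')-\Gamma_2(z)-\frac{M_{21}}{M_{11}}\big(\Gamma_1(z')-\Gamma_1(z)\big)=\frac{d^4}2\,\frac{\det M}{M_{11}}+\eta_2-\frac{M_{21}}{M_{11}}\eta_1 .
\]
With \eqref{eq:group1}, \eqref{eq:group2} and Lemma~\ref{lem:matrix}, this yields
\[
0<\kappa_2'-\kappa_2\le-c\,d^4\gamma^2+C_d(\gamma\sigma+\sigma^2).
\]
This is false when $\sigma/\gamma$ is below a positive constant, which in case (b) does not depend on $\rho$.
As $\gamma\le1$, such a bound also covers the earlier smallness requirements on $\sigma$.
So for some $\kappa_2$ there are at least two solutions.
In the second version of the data they are classical, by Lemma~\ref{lem:exist}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Item 2 combines Theorem~\ref{thm:unique}(i) with Theorem~\ref{thm:nonunique}(b).

For item 1, suppose first that $P$ is affine on $(0,P^{-1}(0))$.
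By Lemma~\ref{lem:verif} with $c_0=0$, every solution also solves the system for the affine extension of $P$.
Theorem~\ref{thm:unique}(i) applies to that system with $\gamma=0$.
If $P$ is not affine there, choose $z_0\in(0,P^{-1}(0))$ with $P''(z_0)\neq0$, and apply Theorem~\ref{thm:nonunique}(a) with $\varepsilon=z_0/q^*(0,z_0)$.
\end{proof}

\end{document}
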